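\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ara}{\operatorname{ara}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Um}{\operatorname{Um}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Shellability and set-theoretic complete intersections]{Shellable Stanley-Reisner ideals are set-theoretic complete intersections in prime characteristic}
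\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, over any field of prime characteristic, the arithmetical rank of the Stanley-Reisner ideal of a shellable complex equals its cohomological dimension. There is no restriction on the dimension, the height or the number of vertices. In particular, every pure shellable complex defines a set-theoretic complete intersection. We deduce this from a gluing theorem for ideals in arbitrary rings of prime characteristic. We also apply the gluing theorem to polarizations and to arrangements of linear subspaces.
\end{abstract}

\section{Introduction}

In $1984$ Lyubeznik \cite{Lyu} computed the cohomological dimension of a squarefree monomial ideal $I$ in a polynomial ring $S=K[x_1,\ldots,x_n]$: it is the projective dimension of $S/I$. This gives the lower bound
\begin{equation}\label{Bound}
\pd (S/I)\leq \ara (I),
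\end{equation}
where the arithmetical rank $\ara(I)$ is the least number of polynomials that generate $I$ up to radical. The local cohomology of monomial ideals is by now well understood. For instance, Banerjee, N\'u\~nez-Betancourt and Yanagawa \cite{BNY} determined how the Lyubeznik numbers of these ideals change under localization and polarization. Much less is known about the problem behind \eqref{Bound}: when does local cohomology give the correct number of equations?

Yan \cite{Yan} showed that the inequality can be strict, even when $S/I$ is Cohen-Macaulay. Equality has been proved for several families. These include ideals with a $2$-linear resolution \cite{Morales,BTcone}, ideals of polygons \cite{BTpolygon}, ideals with at most five generators \cite{KRT}, Cohen-Macaulay ideals of height two \cite{Kimura}, Gorenstein ideals of height three \cite{KT}, and, after localizing at the homogeneous maximal ideal, ideals of matroids \cite{Varbaro}.

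Shellability is the standard combinatorial explanation for the Cohen-Macaulay property. Our main result says that, in prime characteristic, it also forces equality in \eqref{Bound}.

\begin{maintheorem}[see Theorem \ref{MainShellable}]
Let $K$ be a field of prime characteristic, and let $\Delta$ be a shellable simplicial complex on $[n]$, not necessarily pure. Then
$$
\ara(I_\Delta)=\cd(I_\Delta)=\pd(S/I_\Delta).
$$
If $\Delta$ is pure, then $I_\Delta$ is a set-theoretic complete intersection.
\end{maintheorem}

The proof gives a bound for every squarefree monomial ideal: $\ara(I_\Delta)\leq n-t$ whenever the skeleton of $\Delta$ of dimension $t-1$ is pure of that dimension and shellable. For example, equality holds in \eqref{Bound} whenever $S/I$ has depth at most two (see Corollary \ref{CorSkeleton}). We also compute the arithmetical rank of the polarization of every pretty clean monomial ideal (see Corollary \ref{CorPolarization}).

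A shelling builds a variety by attaching one linear space at a time along a divisor. We show that an attachment of this kind does not increase the number of equations. This statement has nothing to do with monomials.

\begin{maintheorem}[see Theorem \ref{MainGluing}]
Let $R$ be a ring of prime characteristic, let $c\geq 2$, and let $I,J\subset R$ be ideals of arithmetical rank at most $c$. Suppose that there is $m\in I$ with $I\subset\sqrt{J+(m)}$, and that elementary matrices act transitively on the unimodular rows of length $c$ over $(R/J)_m$. Then $\ara(I\cap J)\leq c$.
\end{maintheorem}

There is no hypothesis on $\dim(R/J)$, so general position arguments are not available. The main new point is that the Frobenius map allows us to apply elementary matrices with poles along $m$ to a system of equations (see Theorem \ref{ThmPoles}). We use this to arrange that all but one of the equations of $I$ vanish on $V(J)$. The remaining step extends a theorem of Barile and Terai \cite{BTcone} on cones (see Theorem \ref{ThmLink}). The gluing theorem also shows that shellable arrangements of linear subspaces of the same codimension, at least three, are set-theoretic complete intersections (see Theorem \ref{MainArrangement}).

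The use of Frobenius to produce equations is classical \cite{CN}, and the use of Suslin's factorial theorem for this purpose is due to Boraty\'nski \cite{Bor}. We also borrow Nagata's change of variables, the identity in Whitehead's lemma, and Quillen's method of clearing denominators by rescaling a variable \cite{Quillen}. The equations that we construct need not be homogeneous, and we do not prove the two theorems above in characteristic zero (see Remark \ref{RemLimits}).

\section{Background}

All rings are commutative, and $K$ denotes a field.

\subsection{Arithmetical rank and local cohomology}

For an ideal $I$ of a ring $R$, we write $\ara(I)$ for the least $c$ such that $\sqrt I=\sqrt{(g_1,\ldots,g_c)}$ for some $g_1,\ldots,g_c\in R$. If $R$ is Noetherian and $I$ is proper, we set $\cd(I)=\max\{i\mid H^i_I(R)\neq0\}$. This number is at most $\ara(I)$, and it is at least the height of each minimal prime of $I$. The ideal $I$ is a \emph{set-theoretic complete intersection} if $\ara(I)$ equals its height.

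\begin{theorem}[{see \cite{Lyu} and \cite{Kimura}}]\label{ThmKnown}
Let $I\subset S$ be a squarefree monomial ideal.
\begin{enumerate}
\item We have $\cd(I)=\pd(S/I)$.
\item If $S/I$ is Cohen-Macaulay and $I$ has height two, then $\ara(I)=2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{RemTwo}
If $\pd(S/I)\leq2$, then equality holds in \eqref{Bound}. This is clear if $I$ is principal. Otherwise, we write $I=gI'$, where $g$ is the greatest common divisor of the minimal monomial generators. The ideal $I'$ has height at least two, and $\pd(S/I')=\pd(S/I)$. Hence Theorem \ref{ThmKnown}(2) applies to $I'$, and we multiply its two equations by $g$.
\end{remark}

\subsection{Shellable complexes}

We refer to \cite{HH} for Stanley-Reisner rings and polarization, and to \cite{BW} for nonpure shellability. For $F\subset[n]$, set $\fp_F=(x_i\mid i\notin F)$. The Stanley-Reisner ideal of a simplicial complex $\Delta\subset2^{[n]}$ is $I_\Delta=\bigcap_{F\in\Delta}\fp_F$. It is convenient to allow faces other than facets in a shelling.

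\begin{definition}
A \emph{$t$-shelling} of $\Delta$ is a sequence of faces $F_1,\ldots,F_s$ that includes all the facets and has the following properties.
\begin{enumerate}
\item Each $F_j$ has at least $t$ elements.
\item For each $j\geq2$ there is a nonempty set $R_j\subset F_j$ such that a subset $G\subset F_j$ lies in none of $F_1,\ldots,F_{j-1}$ if and only if $R_j\subset G$.
\end{enumerate}
\end{definition}

Thus $\Delta$ is \emph{shellable} if some ordering of its facets satisfies (2). Given a $t$-shelling, we set $I_j=\fp_{F_1}\cap\cdots\cap\fp_{F_j}$ and $m_j=\prod_{i\in R_j}x_i$. Then $I_s=I_\Delta$, and condition (2) says that
\begin{equation}\label{EqShelling}
m_j\in I_{j-1}\qquad\hbox{and}\qquad I_{j-1}+\fp_{F_j}=\fp_{F_j}+(m_j).
\end{equation}
In particular $I_{j-1}/I_j\cong S/\fp_{F_j}$, and so $\pd(S/I_\Delta)\leq n-t$.

\subsection{Unimodular rows}

A row in $B^c$ is \emph{unimodular} if its entries generate the unit ideal. We write $\Um_c(B)$ for the set of these rows, and $E_c(B)$ for the group generated by the elementary matrices. We need three classical results, for which \cite{Lam} is a general reference.

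\begin{theorem}[{see \cite{Quillen,SusFree}}]\label{ThmQS}
A finitely generated projective module over a polynomial ring over a principal ideal domain is free.
\end{theorem}

\begin{theorem}[{see \cite{SusStable}}]\label{ThmFactorial}
If $(y_1,\ldots,y_c)\in\Um_c(B)$, then $(y_1^{(c-1)!},y_2,\ldots,y_c)$ is the first row of an invertible matrix over $B$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem 7.2]{SusLinear}}]\label{ThmLaurent}
If $B=K[x_1^{\pm1},\ldots,x_j^{\pm1},x_{j+1},\ldots,x_d]$ and $c\geq3$, then $E_c(B)$ acts transitively on $\Um_c(B)$.
\end{theorem}

\section{Frobenius and elementary matrices with poles}

In this section $A$ is a perfect ring of characteristic $p>0$, that is, its Frobenius map is bijective. The letter $q$ denotes a power of $p$.

\begin{definition}
Two rows $h,h'\in A^c$ are \emph{equivalent}, written $h\sim h'$, if one can pass from $h$ to $h'$ by finitely many moves of the following two kinds:
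\begin{enumerate}
\item add a multiple of one entry to another entry;
\item replace one entry by its $p$-th power or by its $p$-th root.
\end{enumerate}
\end{definition}

These moves preserve the radical of the ideal generated by the entries. They also lift along any surjection of perfect rings.

We fix $m\in A$ and set $\fs=\sqrt{mA}$. Then $\fs=\bigcup_q m^{1/q}A$. Since $A$ is reduced, the map $\fs\to A_m$ is injective, and we regard $\fs$ as a subset of $A_m$. We note two facts:
\begin{itemize}
\item for $a\in A_m$, we have $m^la\in\fs$ for $l\gg0$;
\item for $a\in\fs$, we have $m^{-1/q}a\in\fs$ for $q\gg0$.
\end{itemize}

\begin{lemma}\label{LemSmall}
Let $h,h'\in\fs^c$. If $h'$ is obtained from $h$ by one elementary operation over $A_m$, then $h\sim h'$.
\end{lemma}

\begin{proof}
Say that $h'_i=h_i+\xi$, where $\xi\in\fs$ is an $A_m$-multiple of $h_j$ and $j\neq i$. Then $m^l\xi\in h_jA$ for some $l$. Some power of $\xi$ lies in $m^lA$, and so $\xi^q=\alpha h_j$ for some $q$ and some $\alpha\in A$. We now change the $i$-th entry as follows:
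$$
h_i,\qquad h_i^q,\qquad h_i^q+\alpha h_j=(h_i+\xi)^q,\qquad h_i+\xi.\qedhere
$$
\end{proof}

A product of elementary operations over $A_m$ will usually take a row out of $\fs^c$. The next lemma gives the room needed to prevent this.

\begin{lemma}\label{LemScale}
If $a,b\in\fs$, then $(a,b)\sim(m^{p-1}a,b)$.
\end{lemma}

\begin{proof}
Let $u$ be a power of $m$ with positive exponent in $\mathbb Z[1/p]$. We first claim that
\begin{equation}\label{EqTransfer}
(a',b')\sim(ua',u^{-1}b')\qquad\hbox{whenever } a',\ u^{-1}b'\in\fs.
\end{equation}
Indeed, the rows
$$
(a',b'),\quad (a',b'+ua'),\quad(-u^{-1}b',b'+ua'),\quad(-u^{-1}b',ua')
$$
lie in $\fs^2$, and consecutive ones differ by an elementary operation over $A_m$. They are equivalent by Lemma \ref{LemSmall}. Since $(x,y)\sim(y,-x)$ for all $x,y\in A$, the claim follows. The same holds with the two entries interchanged.

Now we choose $q$ so that $u=m^{1/q}$ satisfies $u^{-1}b\in\fs$. Then
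$$
(a,b)\sim(a,b^p)\sim\bigl(u^pa,(u^{-1}b)^p\bigr)\sim(u^pa,u^{-1}b)\sim(u^{p-1}a,b),
$$
where the second and the fourth steps are instances of \eqref{EqTransfer}. The second entry has returned to $b$, so we can repeat this with the same $u$. After $q$ repetitions we reach $(m^{p-1}a,b)$.
\end{proof}

\begin{theorem}\label{ThmPoles}
Let $c\geq2$, $h\in\fs^c$ and $\gamma\in E_c(A_m)$. Then $h\sim m^lh\gamma$ for every large multiple $l$ of $p-1$.
\end{theorem}

\begin{proof}
Write $\gamma=\gamma_1\cdots\gamma_k$ as a product of elementary matrices. For $l\gg0$, all the rows $m^lh\gamma_1\cdots\gamma_j$ lie in $\fs^c$. Hence $m^lh\sim m^lh\gamma$ by Lemma \ref{LemSmall}. If $p-1$ divides $l$, then $h\sim m^lh$, by Lemma \ref{LemScale} applied repeatedly to each entry.
\end{proof}

\section{Independent sections on a union of affine open sets}

In this section we prove a splitting theorem for modules in which the rank is compared with a number of affine charts, and not with a dimension. The characteristic of $K$ plays no role here.

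\begin{definition}
Let $P=K[z_1,\ldots,z_r]$ be a polynomial ring.
\begin{enumerate}
\item A finitely generated $P$-algebra $A$ is \emph{admissible} if, for each $i$, the ring $A_{z_i}$ is a polynomial ring over $P_{z_i}$.
\item A finitely generated $A$-module $M$ is \emph{admissible of rank $\rho$} if each $M_{z_i}$ is projective of rank $\rho$.
\item A \emph{flag} in $M$ is a sequence $q_1,\ldots,q_r\in M$ such that, for each $i$, the elements $q_1,\ldots,q_i$ are linearly independent in $M\otimes_A\kappa(\fp)$ for all primes $\fp$ with $z_i\notin\fp$.
\item A \emph{ramification} is the base change of $A$ and $M$ along a $K$-algebra map $P\to P$ of the form $z_i\mapsto z_i^{e_i}$, with $e_i\geq1$.
\end{enumerate}
\end{definition}

Ramification preserves admissibility and flags, and we keep the same names for all objects after performing one. An admissible pair is also admissible for any subsequence of $z_1,\ldots,z_r$, and $(A/z_rA,M/z_rM)$ is admissible for $z_1,\ldots,z_{r-1}$. Since $A_{z_i}$ is a polynomial ring over $K[z_i^{\pm1}]$, Theorem \ref{ThmQS} shows that $M_{z_i}$ is free.

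For the next two lemmas we fix integers $1\leq k<\rho$ and indeterminates $\lambda=(\lambda_1,\ldots,\lambda_N)$, $u=(u_1,\ldots,u_{k-1})$ and $\eps$. We write $\be_k$ for the $k$-th standard basis vector. We consider rows $\sigma=\sigma(\lambda,u,\eps)$ of length $\rho$ such that
\begin{equation}\label{EqHyp}
\begin{gathered}
\sigma\hbox{ becomes unimodular after inverting }\eps,\hbox{ and}\\
\sigma(\lambda,u,0)=\sigma^0:=(u_1^{e_1},\ldots,u_{k-1}^{e_{k-1}},0,\ldots,0)\hbox{ for some }e_i\geq1.
\end{gathered}
\end{equation}

\begin{lemma}\label{LemPush}
Let $F$ be a field, $B=F[\lambda,u,\eps]$, and suppose that $\sigma\in B^\rho$ satisfies \eqref{EqHyp}. Then there are integers $b,d\geq1$ and $\eta\in B[Z]^\rho$ such that
$$
\widetilde\sigma=\sigma(\lambda,u,\eps^b)+Z^d\be_k+\eps Z\eta
$$
is unimodular over $B[Z^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $\nu$ be a new indeterminate, and let $\sigma'$ be obtained from $\sigma$ by replacing $\sigma_{k+1}$ with $\sigma_{k+1}+\nu\sigma_k$. Then $\sigma'$ is unimodular after inverting $\eps$, and it equals $\sigma^0$ at $\eps=0$. Let $Y^\circ\subset\Spec B[\nu]$ be the locus where $\eps\neq0$ and $\sigma'_i=0$ for all $i\neq k$. Let $Y$ be its closure.

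We claim that $\dim(Y\cap V(\eps))\leq N$. On $Y^\circ$ the function $\sigma_k$ is invertible and $\nu=-\sigma_{k+1}/\sigma_k$. Hence forgetting $\nu$ embeds $Y^\circ$ in $C=V(\sigma_1,\ldots,\sigma_{k-1})\subset\Spec B$. Let $Y_0$ be a component of $Y$ that meets $V(\eps)$. The closure of its image is an irreducible subvariety of $C$ that has the same dimension as $Y_0$ and meets $V(\eps)$. But $C\cap V(\eps)=V(u,\eps)$ has dimension $N$. Krull's principal ideal theorem gives $\dim Y_0\leq N+1$. Since $Y_0\not\subset V(\eps)$, the claim follows.

The set $Y\cap V(\eps)$ lies in $V(u,\eps)=\Spec F[\lambda,\nu]$, which has dimension $N+1$. So some nonzero $\Phi_0\in F[\lambda,\nu]$ vanishes on it. After replacing $\Phi_0$ by a power, we find $\psi\in B[\nu]$ such that $\Phi=\Phi_0+\eps\psi$ vanishes on $Y$.

Let ${}^*$ denote the substitution $\lambda_i\mapsto\lambda_i+t^{a_i}$, $\nu\mapsto t^{a_0}$, where $t$ is a new indeterminate. We choose the weights $a_i\geq1$ so that the monomials of $\Phi_0$ have distinct weighted degrees. After multiplying $\Phi$ by a scalar, $\Phi_0^*$ is then monic in $t$, say of degree $d-1$. We take $b\geq1$ larger than the degrees in $t$ of $\psi^*$ and of the entries of $\sigma'^*$, and we set
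$$
\widetilde\sigma=\sigma'^*(\lambda,u,\eps^b,Z/\eps)+Z\eps^{d-1}\Phi^*(\lambda,u,\eps^b,Z/\eps)\,\be_k,
$$
where $Z/\eps$ is substituted for $t$. By the choice of $b$, the entries of $\widetilde\sigma$ are polynomials, and $\widetilde\sigma$ equals $\sigma^0+Z^d\be_k$ at $\eps=0$. At $Z=0$ it equals $\sigma(\lambda,u,\eps^b)$. Thus $\widetilde\sigma$ has the stated form.

Finally, we consider a point at which $Z\neq0$. If $\eps=0$, then $\widetilde\sigma_k=Z^d\neq0$. Suppose that $\eps\neq0$ and that $\widetilde\sigma_i=0$ for all $i\neq k$. Then our substitution carries the point into $Y^\circ$, where $\Phi$ vanishes and $\sigma_k$ does not. Hence $\widetilde\sigma_k\neq0$.
\end{proof}

\begin{lemma}\label{LemSpread}
Let $D=K[s^{\pm1}]$, and suppose that $\sigma\in D[\lambda,u,\eps]^\rho$ satisfies \eqref{EqHyp}. There are an integer $b\geq1$ and a finite set $\mathcal M$ of monomials in $\lambda,u,\eps$ with the following property. For every $l\geq1$, there are $e\geq l$ and a row $\xi$, whose entries are $K[s]$-linear combinations of $\mathcal M$, such that
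$$
\sigma(\lambda,u,\eps^b)+s^e\be_k+\eps s^l\xi
$$
is unimodular over $D[\lambda,u,\eps]$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{LemPush} with $F=K(s)$. There is $\delta\in K[s]$ with $\delta(0)\neq0$ such that $\delta\eta$ has coefficients in $D$ and $\widetilde\sigma$ is unimodular over $D_\delta[\lambda,u,\eps,Z^{\pm1}]$. Given $h\geq1$, we choose $\chi\in\delta^2K[s]$ with $\chi\equiv1$ modulo $s^h$. Substituting $\chi\eps$ for $\eps$ and $s^h$ for $Z$ in $\widetilde\sigma$, we obtain
$$
\tau=\sigma(\lambda,u,\chi^b\eps^b)+s^{hd}\be_k+\eps s^h\chi\,\eta(\lambda,u,\chi\eps,s^h).
$$
This row has coefficients in $D$, and it is unimodular after inverting $\delta$. Modulo $\delta$ it equals $\sigma^0+s^{hd}\be_k$, which is also unimodular. Hence $\tau$ is unimodular.

The difference $\tau-\sigma(\lambda,u,\eps^b)-s^{hd}\be_k$ is divisible by $\eps$. The monomials in $\lambda,u,\eps$ that occur in it lie in a finite set independent of $h$. Its coefficients lie in $s^{h-h_0}K[s]$ for some $h_0\geq0$ independent of $h$. We take $h=l+h_0$.
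\end{proof}

\begin{theorem}\label{ThmFlag}
Let $A$ be an admissible $K[z_1,\ldots,z_r]$-algebra, and let $M$ be an admissible module of rank $\rho\geq r$. Then, after a ramification, $M$ has a flag.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being empty. It suffices to find, after a ramification, an element $q_1\in M$ that vanishes at no point of $D(z_1)\cup\cdots\cup D(z_r)$. Indeed, $M/Aq_1$ is then admissible of rank $\rho-1$ for $z_2,\ldots,z_r$. After another ramification it has a flag, and we lift this flag to $q_2,\ldots,q_r\in M$.

Set $\eps=z_r$. By induction, we may assume that there are $p_1,\ldots,p_{r-1}\in M$ whose images form a flag in $M/\eps M$. For $0\leq k\leq r-1$ we construct, after ramifying $\eps$, an element $\sigma^{(k)}\in M$ such that
\begin{enumerate}
\item[(a)] $\sigma^{(k)}\equiv z_1^{e_1}p_1+\cdots+z_k^{e_k}p_k$ modulo $\eps M$, for some $e_i\geq1$;
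\item[(b)] $\sigma^{(k)}$ vanishes at no point of $D(\eps)\cup D(z_1)\cup\cdots\cup D(z_k)$.
\end{enumerate}
Then $q_1=\sigma^{(r-1)}$ is the required element. We note that ramifying $\eps$ does not change $M/\eps M$, and that it preserves (a) and (b).

For $\sigma^{(0)}$ we take an element of $\eps M$ whose image belongs to a basis of the free module $M_\eps$. Now let $1\leq k\leq r-1$, and suppose that $\sigma^{(k-1)}$ has been constructed. Set $s=z_k$ and $u=(z_1,\ldots,z_{k-1})$. Then $A_s=K[s^{\pm1}][\lambda,u,\eps]$ for suitable indeterminates $\lambda$, which include $z_{k+1},\ldots,z_{r-1}$.

The elements $p_1,\ldots,p_k$ form a basis of a direct summand of $(M/\eps M)_s$, and the complement is free by Theorem \ref{ThmQS}. The module $M_s$ is free, and the map $A_s\to A_s/\eps A_s$ has a section that is a ring homomorphism. Hence every basis of $(M/\eps M)_s$ lifts to a basis of $M_s$. We choose a basis $b_1,\ldots,b_\rho$ of $M_s$ with $b_i\equiv p_i$ modulo $\eps M_s$ for $i\leq k$.

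The coordinates of $\sigma^{(k-1)}$ in this basis satisfy \eqref{EqHyp}, and $k<\rho$. We apply Lemma \ref{LemSpread} and ramify $\eps$ with exponent $b$. Consider the finitely many elements $(b_k-p_k)/\eps$ and $\mu b_j$ of $M_s$, where $\mu\in\mathcal M$ and $1\leq j\leq\rho$. For $l\gg0$, their products with $s^{l-1}$ lie in the image of $M$. The unimodular row given by the lemma is then the coordinate row of an element of the form
$$
\sigma^{(k)}=\sigma^{(k-1)}+s^ep_k+\eps s\,w,\qquad w\in M.
$$
This element satisfies (a). It vanishes nowhere on $D(s)$, and it agrees with $\sigma^{(k-1)}$ on $V(s)$. Hence it satisfies (b).
\end{proof}

\section{Arithmetical rank of a union}

In this section we prove the gluing theorem. We first treat the case in which the equations are already in good position. Barile and Terai \cite[Theorem 1]{BTcone} proved the following bound, by a determinantal argument, for the ideal obtained by attaching a cone over one face of a simplicial complex.

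\begin{theorem}\label{ThmLink}
Let $R$ be a ring containing a field, let $x,y_1,\ldots,y_c\in R$, and let $f_1,\ldots,f_{c-1}\in(y_1,\ldots,y_c)$. Then
$$
\ara(f_1,\ldots,f_{c-1},xy_1,\ldots,xy_c)\leq c.
$$
\end{theorem}

\begin{proof}
Let $K\subset R$ be a field. We may assume that $r=c-1$ is positive. For a row $y$ of length $c$, we write $\widehat y=(y_1^{r!},y_2,\ldots,y_c)$. The plan is to apply Theorem \ref{ThmFlag} to a universal version of the module $R^c/R\widehat y$.

\smallskip
\emph{Step 1: a universal basis.} Let $Y$ and $W$ be rows of $c$ indeterminates, let $B=K[Y,W]$, and set $\langle W,Y\rangle=\sum_iW_iY_i$. By Theorem \ref{ThmFactorial}, the module $B^c/B\widehat Y$ becomes free of rank $r$ after inverting $\langle W,Y\rangle$. We choose $v_1(Y,W),\ldots,v_r(Y,W)\in B^c$ whose images form a basis of this localization. We also choose $N\geq1$ such that
\begin{equation}\label{EqLattice}
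\langle W,Y\rangle^NB^c\subset B\widehat Y+Bv_1+\cdots+Bv_r.
\end{equation}

\smallskip
\emph{Step 2: an admissible algebra.} Let $P=K[z_1,\ldots,z_r]$, and let $\partial$ be the differential of the Koszul complex on $Y$. We adjoin to $P[Y]$ an indeterminate $\theta$. For each nonempty $T\subset[r]$, we also adjoin the coordinates of a generic element $\alpha_T$ of degree $|T|$ of this Koszul complex. Let $A$ be the quotient by the following relations, one for each $T$:
\begin{align*}
\partial\alpha_i&=\theta z_i,\\
\theta^N\partial\alpha_{ij}&=z_i\alpha_j-z_j\alpha_i&&\hbox{for } i<j,\\
\partial\alpha_T&=\textstyle\sum_{a=1}^{l}(-1)^{a-1}z_{i_a}\alpha_{T\setminus\{i_a\}}&&\hbox{for } T=\{i_1<\cdots<i_l\},\ l\geq3.
\end{align*}

We claim that $A$ is admissible. Fix $k$ and invert $z_k$. The relations indexed by the sets containing $k$ solve for $\theta$, and for the $\alpha_T$ with $k\notin T$, as polynomials in the remaining indeterminates. So these relations alone define a polynomial ring $A^{(k)}$ over $P_{z_k}$, in which $\theta=\partial\alpha_k/z_k$ is nonzero.

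We check that the other relations hold in $A^{(k)}$. As this ring is a domain, we may invert $\theta$. Consider the Koszul complex on $z$, with basis $\{e_T\}$ and differential $d$. Let $\beta$ be the linear map from it to the Koszul complex on $Y$ given by $\beta(e_\emptyset)=\theta$, $\beta(e_i)=\alpha_i$ and $\beta(e_T)=\theta^N\alpha_T$ for $|T|\geq2$. Set $\omega=\partial\beta-\beta d$. The relation indexed by $T$ is equivalent to $\omega(e_T)=0$. We know that $\omega$ kills every multiple of $e_k$, and $\omega d=-\partial\omega$. Applying $\omega$ to the identity
$$
d(e_k\wedge e_T)=z_ke_T-e_k\wedge de_T
$$
gives $\omega(e_T)=0$. Hence $A_{z_k}=A^{(k)}$, which proves the claim.

\smallskip
\emph{Step 3: an admissible module.} Let $Q=A^c/A\widehat Y$. The row $w_k=\alpha_k/z_k$ over $A_{z_k}$ satisfies $\langle w_k,Y\rangle=\theta$. Let $M_k\subset Q_{z_k}$ be generated by $v_1(Y,w_k),\ldots,v_r(Y,w_k)$. These elements form a basis of $Q_{z_k\theta}$, and $\theta$ is a nonzerodivisor on $A_{z_k}$. So $M_k$ is free of rank $r$. Moreover, $\theta^NQ_{z_k}\subset M_k$ by \eqref{EqLattice}.

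The second relation gives $w_j\equiv w_k$ modulo $\theta^N$ over $A_{z_jz_k}$. Therefore $M_j$ and $M_k$ generate the same submodule of $Q_{z_jz_k}$. Let $M\subset Q$ consist of the elements whose image in $Q_{z_k}$ lies in $M_k$ for every $k$. Then $M$ is finitely generated and $M_{z_k}=M_k$. Thus $M$ is admissible of rank $r$. By Theorem \ref{ThmFlag}, it has a flag after a ramification $z_i\mapsto z_i^{e_i}$.

\smallskip
\emph{Step 4: the equations.} We choose $a_i\in R^c$ with $\langle a_i,y\rangle=f_i^{e_i}$. Since $\partial$ is a graded derivation, the assignments
$$
z_i\mapsto f_i^{e_i},\qquad Y\mapsto y,\qquad\theta\mapsto1,\qquad\alpha_{\{i_1<\cdots<i_l\}}\mapsto a_{i_1}\wedge\cdots\wedge a_{i_l}
$$
respect the relations and define a map $A\to R$. It extends to the ramified algebra by sending the new $z_i$ to $f_i$. Because $\theta\mapsto1$, the map $M\otimes_AR\to R^c/R\widehat y$ is an isomorphism after inverting any $f_i$.

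We lift the image of the flag to $q_1,\ldots,q_r\in R^c$. If $\fp$ is a prime with $f_i\notin\fp$, then $\widehat y$ is nonzero at $\fp$, because $f_i\in(y)$. Hence $\widehat y,q_1,\ldots,q_i$ are linearly independent over $\kappa(\fp)$. We set
$$
G=x\widehat y+f_1q_1+\cdots+f_rq_r\in R^c.
$$
The $c$ entries of $G$ lie in $(f)+x(y)$. Suppose that they lie in a prime $\fp$. If some $f_i$ is not in $\fp$, we take the largest such $i$. Then $G$ is a nontrivial linear combination of $\widehat y,q_1,\ldots,q_i$ over $\kappa(\fp)$, a contradiction. So every $f_i$ lies in $\fp$. It follows that $x\widehat y$ vanishes at $\fp$, and $(f)+x(y)\subset\fp$.
\end{proof}

\begin{theorem}\label{MainGluing}
Let $R$ be a ring of prime characteristic, let $c\geq2$, and let $I,J\subset R$ be ideals of arithmetical rank at most $c$. Suppose that there is $m\in I$ with $I\subset\sqrt{J+(m)}$, and that $E_c((R/J)_m)$ acts transitively on $\Um_c((R/J)_m)$. Then
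$$
\ara(I\cap J)\leq c.
$$
\end{theorem}

\begin{proof}
Let $g,y\in R^c$ generate $I$ and $J$, respectively, up to radical. Let $R'$ be the perfection of $R$, that is, the direct limit of $R$ under Frobenius. The map $\Spec R'\to\Spec R$ is a homeomorphism, and the ring $A=R'/\sqrt{JR'}$ is perfect.

Let $h$ be the image of $g$ in $A^c$. Its entries lie in $\sqrt{mA}$, because $I\subset\sqrt{J+(m)}$. Since $m\in I$, the row $g$ is unimodular over $(R/J)_m$. So there is $\gamma\in E_c(A_m)$ with $h\gamma=(0,\ldots,0,1)$. By Theorem \ref{ThmPoles},
$$
h\sim(0,\ldots,0,m^l)\qquad\hbox{for some } l.
$$

We lift this sequence of moves to $R'$ and apply it to $g$. The resulting row generates $IR'$ up to radical, and its first $c-1$ entries lie in $\sqrt{JR'}$. Raising the entries to a large power of $p$, we obtain $f_1,\ldots,f_{c-1},x\in R$ such that
$$
\sqrt I=\sqrt{(f_1,\ldots,f_{c-1},x)}\qquad\hbox{and}\qquad f_1,\ldots,f_{c-1}\in(y).
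$$
The zero set of $(f)+x(y)$ is $V(f,x)\cup V(y)=V(I\cap J)$. The result now follows from Theorem \ref{ThmLink}.
\end{proof}

\section{Stanley-Reisner ideals, polarization and subspace arrangements}

In this section $K$ has prime characteristic and $S=K[x_1,\ldots,x_n]$.

\begin{theorem}\label{MainShellable}
If $\Delta\subset2^{[n]}$ has a $t$-shelling, then $\ara(I_\Delta)\leq n-t$. In particular, if $\Delta$ is shellable and its smallest facet has $t$ elements, then
$$
\ara(I_\Delta)=\cd(I_\Delta)=\pd(S/I_\Delta)=n-t.
$$
If in addition $\Delta$ is pure, then $I_\Delta$ is a set-theoretic complete intersection.
\end{theorem}

\begin{proof}
Set $c=n-t$. We know that $\pd(S/I_\Delta)\leq c$, so Remark \ref{RemTwo} settles the case $c\leq2$. Let $c\geq3$. We show that $\ara(I_j)\leq c$ by induction on $j$. Each $\fp_{F_j}$ is generated by at most $c$ variables, which covers the case $j=1$.

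For $j\geq2$ we apply Theorem \ref{MainGluing} with $I=I_{j-1}$, $J=\fp_{F_j}$ and $m=m_j$. The conditions on $m$ hold by \eqref{EqShelling}. The ring $(S/J)_m$ is a polynomial ring over $K$ with some variables inverted, so the condition on unimodular rows holds by Theorem \ref{ThmLaurent}. Hence $\ara(I_j)\leq c$.

If $\Delta$ has a facet with $t$ elements, then $I_\Delta$ has a minimal prime of height $n-t$. Therefore $n-t\leq\cd(I_\Delta)\leq\ara(I_\Delta)$, and the remaining claims follow from Theorem \ref{ThmKnown}(1).
\end{proof}

The next result applies to complexes that are not shellable.

\begin{corollary}\label{CorSkeleton}
Let $\Delta\subset2^{[n]}$ be a simplicial complex.
\begin{enumerate}
\item If the faces with at most $t$ elements form a pure shellable complex of dimension $t-1$, then $\ara(I_\Delta)\leq n-t$.
\item If $\depth(S/I_\Delta)\leq2$, then $\ara(I_\Delta)=\pd(S/I_\Delta)$.
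\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we list the faces with $t$ elements in a shelling order, followed by all larger faces in order of increasing cardinality. This is a $t$-shelling, with $R_j=F_j$ for the larger faces.

For (2), set $t=\depth(S/I_\Delta)=n-\pd(S/I_\Delta)$. The case $t=0$ is clear. If $t=1$, then $\Delta$ has a vertex, and a nonempty set of vertices is shellable. If $t=2$, then $\Delta$ is connected and has an edge, and a connected graph is shellable. We conclude by (1) and \eqref{Bound}.
\end{proof}

The polarization $\widetilde I\subset\widetilde S$ of a monomial ideal $I\subset S$ has the same Betti numbers as $I$. By \cite{BNY}, its Lyubeznik numbers are those of $\sqrt I$, up to a shift of indices. We compute its arithmetical rank when $I$ is \emph{pretty clean} in the sense of Herzog and Popescu \cite{HP}. This class contains all ideals of Borel type.

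\begin{corollary}\label{CorPolarization}
If $I\subset S$ is a pretty clean monomial ideal, then $\ara(\widetilde I)=\pd(S/I)$.
\end{corollary}

\begin{proof}
The polarization of a pretty clean ideal is clean \cite{Jahan}, and a squarefree monomial ideal is clean if and only if its complex is shellable \cite{Dress}. By Theorem \ref{MainShellable}, we have $\ara(\widetilde I)=\pd(\widetilde S/\widetilde I)=\pd(S/I)$.
\end{proof}

We now turn to linear subspaces that need not be coordinate subspaces. The following lemma takes the place of Theorem \ref{ThmLaurent}.

\begin{lemma}\label{LemArrangement}
Suppose that $K$ is algebraically closed, and let $X=\Spec B$ be the complement of finitely many hyperplanes in $\bA^d$. If $c\geq3$, then $E_c(B)$ acts transitively on $\Um_c(B)$.
\end{lemma}

\begin{proof}
We use three facts from $\bA^1$-homotopy theory. All cohomology groups are taken in the Nisnevich topology.
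\begin{enumerate}
\item[(a)] For a smooth affine variety $X=\Spec B$ and $c\geq3$, the orbits of $E_c(B)$ on $\Um_c(B)$ are in bijection with the $\bA^1$-homotopy classes of maps $X\to\bA^c\setminus0$; see \cite{Fasel} and \cite{AHW}.
\item[(b)] For $c\geq3$, the space $\bA^c\setminus0$ is $\bA^1$-simply connected, and its higher $\bA^1$-homotopy sheaves are strictly $\bA^1$-invariant. By obstruction theory, there is only one class in (a) if $H^i(X,\mathbf M)=0$ for all $i>0$ and all strictly $\bA^1$-invariant sheaves $\mathbf M$ \cite{Morel}.
\item[(c)] If $H$ is a smooth principal divisor in a smooth variety $X'$, then there are exact sequences
$$
H^i(X',\mathbf M)\to H^i(X'\setminus H,\mathbf M)\to H^i(H,\mathbf M_{-1}),
$$
where the contraction $\mathbf M_{-1}$ is again strictly $\bA^1$-invariant \cite{Morel}.
\end{enumerate}
We prove the vanishing in (b) by induction on the number of hyperplanes, for all $d$ at once. For affine space it is strict $\bA^1$-invariance. Otherwise $X=X'\setminus H$, where $X'\subset\bA^d$ and $H\subset\bA^{d-1}$ are complements of fewer hyperplanes, and we apply (c).
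\end{proof}

\begin{theorem}\label{MainArrangement}
Suppose that $K$ is algebraically closed, and let $c\geq3$. Let $L_1,\ldots,L_s\subset K^n$ be linear subspaces of codimension at most $c$. Suppose that, for each $j\geq2$, the set $L_j\cap(L_1\cup\cdots\cup L_{j-1})$ is a union of hyperplanes of $L_j$. Then $L_1\cup\cdots\cup L_s$ is the zero set of $c$ polynomials.
\end{theorem}

\begin{proof}
We use induction on $s$, the case $s=1$ being clear. Let $I$ be the ideal of $L_1\cup\cdots\cup L_{s-1}$, and let $J$ be the ideal of $L_s$. The radical of the image of $I$ in $S/J$ is generated by a product of linear forms. A power of this product lifts to an element $m\in I$, and $I\subset\sqrt{J+(m)}$. The ring $(S/J)_m$ is the coordinate ring of a complement of hyperplanes. We conclude by Lemma \ref{LemArrangement} and Theorem \ref{MainGluing}.
\end{proof}

\begin{remark}\label{RemLimits}
(1) In Theorem \ref{MainShellable}, shellability cannot be replaced by the Cohen-Macaulay property. In odd characteristic, the six-vertex triangulation of the real projective plane has a Cohen-Macaulay ideal of height three and arithmetical rank four \cite{Yan}.

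(2) Theorems \ref{ThmFlag} and \ref{ThmLink} hold in every characteristic. The characteristic is used in Theorem \ref{ThmPoles}, which depends on the identity $(h_i+\xi)^q=h_i^q+\xi^q$ and on taking $p$-th roots. We do not know whether Theorem \ref{MainGluing}, or Theorem \ref{MainShellable} in its full generality, holds in characteristic zero.
\end{remark}

\end{document}
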